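# Cohomologically symplectic homogeneous spaces of arbitrary Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasuya proved that cohomologically symplectic solvmanifolds are symplectic. We treat compact homogeneous spaces G/H of an arbitrary connected Lie group. Unless G/H fibres equivariantly over a compact quotient of PSL₂(ℝ) by a Fuchsian group, every degree-two class with nonzero top power contains a symplectic form. The form can be chosen invariant under any compact group of affine maps fixing the class. In the exceptional case this equivariant statement always fails, and in dimension four there is no symplectic form at all. In both cases G/H is the product of a flag manifold and an aspherical manifold.

## 1. Introduction

Manifolds M and B are closed and connected, and cohomology is real. A class a ∈ H²(M²ⁿ) is *c-symplectic* if aⁿ ≠ 0, and M is c-symplectic if it has such a class. A *flag manifold* is a coadjoint orbit of a compact connected semisimple group. A *solvmanifold* is a compact homogeneous space of a connected solvable Lie group. Either may be a point.

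### Previous results

A c-symplectic compact homogeneous space G/H was known to be symplectic in the following cases.

* G is compact. This follows by averaging.
* G is solvable. This is Kasuya's theorem [K], which rests on Baues [B] and also covers infra-solvmanifolds.
* G/H is complex homogeneous (Guan [Gu1]).

Spaces with a *G-invariant* symplectic form are known to split into a flag manifold and a solvmanifold; see [ZB], [Gu3] and the appendix of [BGZ]. For forms that need not be invariant, Guan [Gu2, Gu3] conjectured a splitting into a flag manifold and a finite quotient of a symplectic manifold G′/Γ, with G′ diffeomorphic to Euclidean space and Γ a lattice. I know of no earlier existence theorem for general G, and no earlier proof of this splitting.

### New results

Call a diffeomorphism of M = G/H *affine* if it normalises the image of G in Diff(M). A *compact affine group* is a compact Lie group, possibly finite, acting smoothly by affine diffeomorphisms.

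**Theorem A.** *Let G be a connected Lie group and H a closed subgroup such that M = G/H is compact and c-symplectic, of dimension 2n. Exactly one of the following holds.*

**(I)** *M is diffeomorphic to the product of a flag manifold and a solvmanifold. Every c-symplectic class contains a symplectic form. If the class is fixed by a compact affine group Φ, the form can be chosen Φ-invariant.*

**(II)** *Some surjective homomorphism G → PSL₂(ℝ) maps H onto a cocompact Fuchsian group Λ with b₁(Λ) ≥ 2. Moreover:*

* *(a) some torus of affine diffeomorphisms preserves no symplectic form;*
* *(b) for every c-symplectic class a, the map aⁿ⁻¹: H¹(M) → H²ⁿ⁻¹(M) has nonzero kernel;*
* *(c) if dim M = 4, then M has no symplectic form.*

In case (II), π₁M surjects onto Λ. Thus the cases are exclusive, and (I) holds exactly when π₁M is solvable.

**Theorem B.** *In both cases M is diffeomorphic to F × B, where F is a flag manifold and B is c-symplectic. The manifold B has a finite regular cover G′/Γ, where G′ is a Lie group diffeomorphic to Euclidean space and Γ is a cocompact lattice.*

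This gives the splitting in Guan's conjecture from a purely cohomological hypothesis. The factor B is symplectic in case (I). In case (II) we show only that it is c-symplectic.

Theorem A has the following immediate consequence.

**Corollary C.** *Let M = G/H be compact, with G connected, and let Φ be a finite affine group. Every c-symplectic class on the orbifold M/Φ contains a symplectic form, provided one of the following holds:*

1. *G has no quotient PSL₂(ℝ);*
2. *π₁M does not surject onto a cocompact Fuchsian group;*
3. *b₁(M) ≤ 1;*
4. *M has the real cohomology ring of a compact Kähler manifold.*

Every infra-solvmanifold is diffeomorphic to a free finite affine quotient of a solvmanifold [W, B]. So the main theorem of [K] is the special case in which G is solvable and Φ acts freely.

Case (II) occurs in every even dimension at least four. Let Y = PSL₂(ℝ)/Λ with Λ a closed surface group. Choose β ∈ H¹(Y) and γ ∈ H²(Y) with βγ ≠ 0. Then γ + β∧dt is c-symplectic on Y × S¹, and we may multiply by even-dimensional tori.

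In case (II) with dim M ≥ 6, we do not decide whether symplectic forms without symmetry exist. For Y × T³ this is an instance of the general existence problem on almost complex c-symplectic manifolds, which is open (see [Gh]).

### Sources of the methods

The use of the normaliser of the isotropy algebra, and the conjugacy of compact isotropy algebras, come from Gorbatsevich's theory of compact homogeneous spaces; see [Go1, Go2]. Section 5 is an equivariant version of the modification technique of Auslander and Guan; see [Gu4]. We prove the versions needed here.

## 2. Conventions and three lemmas

Replace G by the universal cover of its image in Diff(M). The homomorphism in (II) will come from the adjoint action on a simple quotient of 𝔤, so it is also defined on the original group.

We regard 𝔤 as a Lie algebra of vector fields, with $Y_x=\frac{d}{dt}\big|_0\exp(-tY)x$. Conversely, a finite-dimensional Lie algebra of vector fields on a closed manifold integrates to an action of its simply connected group (Lie–Palais). An affine map φ induces an automorphism φ⁎ of G with φ(gx) = φ⁎(g)φ(x). Subscripts such as 𝔤ₓ denote isotropy, and superscripts denote invariants.

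The first two lemmas are classical, due to Vinberg and to Berline–Vergne respectively.

**Lemma 1.** *A connected Lie group acting by real triangular matrices on V has a fixed point in every nonempty compact invariant set 𝒳 ⊂ ℙ(V). In particular, if 𝒳 is a compact orbit of a linear group, every connected normal subgroup acting unipotently fixes 𝒳 pointwise.*

*Proof.* Take an invariant full flag (Vⱼ) and the least j with 𝒳 ∩ ℙ(Vⱼ) ≠ ∅. This intersection is compact in the affine space ℙ(Vⱼ) ∖ ℙ(Vⱼ₋₁). Along an orbit of a one-parameter subgroup, the affine coordinates are linear combinations of functions $t^ke^{ct}$ with c real. They are bounded on ℝ, hence constant. ∎

**Lemma 2.** *Let X be a Killing field without zeros on M²ⁿ, and ω a closed 2-form with $\iota_X\omega$ exact. Then ωⁿ is exact.*

*Proof.* Write $\iota_X\omega=dh$, and choose an X-invariant 1-form η with η(X) = 1. Put $d_X=d-\iota_X$. Both ω + h and the invertible form $d_X\eta=d\eta-1$ are $d_X$-closed. Hence
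$$(\omega+h)^n=d_X\big(\eta\,(d\eta-1)^{-1}(\omega+h)^n\big).$$
Now take the component of degree 2n. ∎

Zariski closures will be taken in real general linear groups.

**Lemma 3.** *Let J be a closed cocompact subgroup of a connected Lie group Q. Let 𝒬 and 𝒥 be the Zariski closures of Ad Q and Ad(J[Q,Q]). Then 𝒬/𝒥 is a compact torus onto which Q maps, and 𝒥 contains every element of 𝒬 whose eigenvalues are all positive real. If Q is solvable, 𝒥 is the Zariski closure of Ad J.*

*Proof.* The subgroup 𝒥 is normal, so it is the kernel of a real rational representation ρ of 𝒬. The group ρ(Ad Q) is connected, abelian and a continuous image of Q/J. It is therefore a compact torus. Compact real linear groups are Zariski closed, so it equals ρ(𝒬). Rational representations preserve positivity of all eigenvalues, and in a compact group only the identity has this property.

For the last assertion, realise the Zariski closure of Ad J as the stabiliser of a line in a rational representation of 𝒬. The Q-orbit of this line is compact. If Q is solvable, [Q,Q] acts unipotently, so it fixes the line by Lemma 1. ∎

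## 3. Splitting off a flag manifold

Fix a c-symplectic class a and a compact affine group Φ fixing it, possibly trivial.

Choose a Φ-invariant Levi decomposition 𝔤 = 𝔰 ⋉ 𝔯 [M1]. By Cartan's fixed point theorem, some Cartan involution σ of 𝔰 commutes with Φ. Write $\mathfrak s^\sigma=\mathfrak k\oplus\mathfrak c$, with 𝔨 compact semisimple and 𝔠 the centre. Take an Iwasawa decomposition
$$\mathfrak s=\mathfrak k+\mathfrak c+\mathfrak a+\mathfrak u.$$
Let 𝔫 be the nilradical of 𝔤, so that $\mathfrak r=\mathfrak r^{\mathfrak s}+\mathfrak n$. The algebra $\mathfrak e=\mathfrak c+\mathfrak r^{\mathfrak s}$ commutes with 𝔨. For the corresponding connected subgroups,
$$G=K\,E\,AUN,$$
and K is compact. We enlarge Φ to K ⋊ Φ. It still fixes a, preserves 𝔰 and commutes with σ.

The group AUN acts triangularly on 𝔤, and the isotropy algebras form a compact orbit in a Grassmannian. By Lemma 1 and the Plücker embedding, we may choose the base point o so that
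$$P:=N_G(\mathfrak h)\supset AUN,\qquad \mathfrak h=\mathfrak g_o.$$
Put 𝔩 = 𝔨 ∩ 𝔥, and let L be the identity component of $K_o$. For x = kep·o, with k ∈ K, e ∈ E and p ∈ P, we get
$$\mathfrak k_x=\mathfrak k\cap \operatorname{Ad}(ke)\mathfrak h=\operatorname{Ad}(k)\mathfrak l. \tag{1}$$
Let B be the component of the fixed set $M^L$ containing o. Let Ψ ⊂ Φ be the stabiliser of B.

**Proposition 4.** *The algebra 𝔩 contains a maximal abelian subalgebra 𝔱 of 𝔨. The space F = K/L is a flag manifold, and*
$$p:F\times B\to M,\qquad p(kL,b)=kb,$$
*is a diffeomorphism. The class $a_B=a|_B$ is c-symplectic. If it contains a Ψ-invariant symplectic form, then a contains a Φ-invariant symplectic form.*

*Proof.* Represent a by a K-invariant form ω. For X, Y ∈ 𝔨 we have $\iota_{[X,Y]}\omega=d(\omega(Y,X))$. Since 𝔨 is perfect, $\iota_X\omega$ is exact for every X ∈ 𝔨. By Lemma 2, every such X has a zero. Take X generating a dense subgroup of a maximal torus. Then (1) shows that 𝔩 has maximal rank. In particular $(\mathfrak k/\mathfrak l)^L=0$, and F is simply connected.

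For b ∈ B, equation (1) gives $\mathfrak k_b=\mathfrak l$. A point y of a slice to the K-orbit at b has $\mathfrak k_y\subset\mathfrak l$, hence $\mathfrak k_y=\mathfrak l$. So the slice lies in B, and $T_bM=\mathfrak k/\mathfrak l\oplus T_bB$. Thus p is a local diffeomorphism, and therefore a finite covering.

By the Künneth formula, $p^*a=a_F+a_B$. Its n-th power is nonzero, so F and B have even dimension and both summands are c-symplectic.

Since H¹(𝔨) = H²(𝔨) = 0, the closed invariant 2-forms on F are the forms
$$\omega_\xi(X,Y)=\xi([X,Y]),\qquad \xi\in(\mathfrak k^*)^L.$$
There are no nonzero invariant 1-forms on F, so $a_F=[\omega_\xi]$ for a unique ξ. The top power of $\omega_\xi$ is invariant and nonzero, so $\omega_\xi$ is nondegenerate. This means $\mathfrak k_\xi=\mathfrak l$. Coadjoint stabilisers in a compact connected group are connected, so $K_\xi=L$ and F is a flag manifold.

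Suppose p(kL,b) = p(k′L,b′). Then w = k⁻¹k′ takes b′ to b, so it normalises L and preserves B. The map
$$(xL,y)\mapsto(xw^{-1}L,wy)$$
is a deck transformation taking (k′L,b′) to (kL,b). It fixes $a_F$, so w fixes ξ. Hence w ∈ L, the deck transformation is trivial, and p is injective.

Finally, each φ ∈ Φ permutes the K-orbits. It also permutes the submanifolds kB, because the one through x is a component of the zero set of 𝔨ₓ. So φ is a product map $(\varphi_F,\varphi_B)$. The map $\varphi_F$ normalises K and fixes $a_F$, so it preserves $\omega_\xi$. As Φ = KΨ, the map $\varphi_B$ is the restriction of an element of Ψ. A Ψ-invariant symplectic form $\omega_B\in a_B$ therefore gives the required form $\omega_\xi+\omega_B$. ∎

## 4. Reducing the Levi factor

Let 𝔰ᵢ be the simple ideals of 𝔰, and prᵢ: 𝔤 → 𝔰ᵢ the projections. Let $\mathfrak s_*$ be the sum of those 𝔰ᵢ contained in 𝔭 = Lie P.

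Each 𝔰ᵢ + 𝔫 is an ideal of 𝔤, and 𝔫 ⊂ 𝔭. So 𝔰ᵢ ⊂ 𝔭 if and only if 𝔰ᵢ normalises every isotropy algebra. In particular $\mathfrak s_*$ is Φ-invariant. Cases (I) and (II) will correspond to $\mathfrak s_*=0$ and $\mathfrak s_*\ne0$.

**Lemma 5.** *If $\mathfrak s_i\subset\mathfrak s_*$, then prᵢ(𝔤ₓ) = 0 for all x. Moreover 𝔰ᵢ ≅ 𝔰𝔩₂(ℝ), and 𝔰ᵢ commutes with 𝔨.*

*Proof.* The space prᵢ(𝔤ₓ) is an ideal of 𝔰ᵢ. If it is nonzero for one x, it equals 𝔰ᵢ for all x. The subalgebra 𝔤ₓ ∩ (𝔰ᵢ + 𝔫) contains [𝔰ᵢ, 𝔤ₓ], so it then maps onto 𝔰ᵢ. By the Levi–Malcev theorem it contains an N-conjugate of 𝔰ᵢ. Since N normalises 𝔤ₓ, we get 𝔰ᵢ ⊂ 𝔤ₓ for all x. This is impossible for a nonzero algebra of vector fields.

It follows that prᵢ(𝔱) = 0, so 𝔨 ∩ 𝔰ᵢ = 0. Hence $\mathfrak s_i^\sigma$ is abelian. The only real simple Lie algebra with this property is 𝔰𝔩₂(ℝ). ∎

By Lemma 5 there is a well-defined $\mathfrak s_*$-valued 1-form θ = Σθᵢ on M with
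$$\theta_i(Y)=\operatorname{pr}_i(Y)\qquad(Y\in\mathfrak g,\ \mathfrak s_i\subset\mathfrak s_*).$$
We use the same letter for its restrictions and pullbacks.

Put $\mathfrak z=\mathfrak g^L$, with connected group Z. Since $T_bB=(\mathfrak g/\mathfrak g_b)^L$ and L is compact, Z acts transitively on B.

The algebra $\mathfrak s^L$ is σ-stable, hence reductive. Its σ-fixed part lies in the abelian algebra 𝔱 + 𝔠, so all its simple ideals are copies of 𝔰𝔩₂(ℝ). We can therefore write
$$\mathfrak z=(\mathfrak s_*\oplus\mathfrak m)\ltimes\mathfrak v,\qquad \mathfrak m=\mathfrak m_1\oplus\dots\oplus\mathfrak m_r.$$
Here 𝔳 is the radical, and the 𝔪ⱼ are the remaining simple ideals of $\mathfrak s^L$. The group Ψ normalises L, so it preserves 𝔪 and 𝔳. The form θ vanishes on 𝔪 + 𝔳.

Let ℙ ≅ (ℝP¹)ʳ be the space of real Borel subalgebras of 𝔪. The group Z acts on ℙ through the adjoint group of 𝔪.

**Lemma 6.** *There is a map f: B → ℙ equivariant under both Z and Ψ.*

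*Proof.* Fix j. The algebra 𝔪ⱼ lies in a noncompact simple ideal 𝔰ᵢ ⊄ 𝔭. Write 𝔨ᵢ, 𝔠ᵢ, 𝔞ᵢ, 𝔲ᵢ for the intersections with 𝔰ᵢ, and put 𝔭ᵢ = prᵢ(𝔭).

Because 𝔫 ⊂ 𝔭, the algebra 𝔭 ∩ 𝔰ᵢ is an ideal of 𝔭ᵢ. It contains 𝔞ᵢ + 𝔲ᵢ ≠ 0 and is not all of 𝔰ᵢ. By simplicity, 𝔭ᵢ ≠ 𝔰ᵢ.

We have dim 𝔠ᵢ ≤ 1, and if 𝔠ᵢ ≠ 0 then the restriction of σ to 𝔰ᵢ lies in exp(ad 𝔠ᵢ). So if 𝔠ᵢ ∩ 𝔭ᵢ were nonzero, 𝔭ᵢ would contain 𝔞ᵢ + 𝔲ᵢ + σ𝔲ᵢ, which generates 𝔰ᵢ. Hence
$$\mathfrak c_i\cap\mathfrak p_i=0. \tag{2}$$

Take L-invariants in 𝔰ᵢ = 𝔨ᵢ + 𝔠ᵢ + 𝔭ᵢ. Since $\mathfrak k_i^L\subset\mathfrak t\cap\mathfrak s_i\subset\mathfrak p_i$, we get $\mathfrak s_i^L=\mathfrak c_i\oplus\mathfrak p_i^L$. Thus 𝔪ⱼ ∩ 𝔭ᵢ has codimension at most one in 𝔪ⱼ.

The line $\mathfrak m_j^\sigma$ lies in $\mathfrak k_i^L\oplus\mathfrak c_i$. It does not lie in $\mathfrak k_i^L$, which is contained in 𝔩 and so is central in $\mathfrak s^L$. By (2), this line is not contained in 𝔭ᵢ. So 𝔪ⱼ ∩ 𝔭ᵢ has codimension exactly one, and is a Borel subalgebra of 𝔪ⱼ. It is preserved by $Z_o\subset P$.

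Thus $Z_o$ fixes a point of ℙ, which defines a Z-equivariant map f. The image of $Z_b$ in each factor PSL₂(ℝ) is cocompact, so it cannot fix two points of ℝP¹. Hence f(b) is the unique fixed point of $Z_b$ in ℙ. This implies Ψ-equivariance. ∎

We now eliminate 𝔪. This uses new vector fields, which need not belong to 𝔤.

**Proposition 7.** *There is a finite-dimensional transitive Lie algebra $\mathfrak q=\mathfrak s_*\ltimes\mathfrak w$ of vector fields on B such that 𝔴 is solvable and Ψ-invariant, θ(𝔴) = 0, and $\mathfrak s_*$ normalises every $\mathfrak q_b$.*

*Proof.* Let 𝒮 be the Lie algebra, under pointwise bracket, of smooth maps u: ℙ → 𝔷 with u(x) ∈ 𝔷ₓ for all x. Put
$$\hat u(b)=u(f(b))_b.$$
These vector fields are tangent to the fibres of f. Brackets can therefore be computed fibre by fibre, so u ↦ û is a homomorphism.

Let $\mathfrak d=\mathfrak m^\sigma$. Its connected group D is abelian, and acts transitively and locally freely on ℙ. It acts on 𝒮 by
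$$(d\cdot u)(x)=\operatorname{Ad}(d)\,u(d^{-1}x).$$
This action factors through a compact torus, because finite-dimensional representations of 𝔪 integrate to SL₂(ℝ)ʳ. It corresponds to push-forward of vector fields. We obtain a Ψ-equivariant homomorphism 𝔡 ⋉ 𝒮 → Vect(B).

Let ℬ ⊂ 𝒮 consist of the D-fixed maps with values in 𝔪. The stabiliser in D of x ∈ ℙ acts trivially on 𝔪. So evaluation at x identifies ℬ with the Borel subalgebra 𝔪 ∩ 𝔷ₓ.

Let $\tilde{\mathfrak w}\subset\mathfrak d\ltimes\mathcal S$ be generated by 𝔡, ℬ and the constant maps with values in 𝔳. It is normalised by Ψ and by $\mathfrak s_*$. We claim that it is finite-dimensional and solvable.

Let 𝔶 be the nilradical of 𝔷, with lower central series 𝔶 = 𝔶¹ ⊃ 𝔶² ⊃ ⋯. Then $\mathfrak v=\mathfrak v^{\mathfrak m}+\mathfrak y$. Choose a norm on 𝔡\* in which the D-weights of 𝔶 have norm at most 1. Let 𝒴ₖ consist of the maps ℙ → 𝔶ᵏ that are sums of complex D-weight vectors with weights of norm at most k.

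There are finitely many such weights, and a vector of given weight is determined by its value at one point. So 𝒴ₖ is finite-dimensional. Also [𝒴ₖ, 𝒴ₗ] ⊂ 𝒴ₖ₊ₗ. Hence $\mathcal Y=\sum_{k\ge1}\mathcal Y_k$ is a finite-dimensional nilpotent algebra containing the constant maps into 𝔶.

The three solvable algebras 𝔡, ℬ and $\mathfrak v^{\mathfrak m}$ commute with one another. They preserve the weights and the ideals 𝔶ᵏ, so they normalise 𝒴. Thus $\mathfrak d+\mathcal B+\mathfrak v^{\mathfrak m}+\mathcal Y$ is a finite-dimensional solvable algebra containing $\tilde{\mathfrak w}$. This proves the claim.

Let 𝔴 be the image of $\tilde{\mathfrak w}$ in Vect(B). Its values are values of fields in 𝔪 + 𝔳, so θ(𝔴) = 0. Since θ is the identity on $\mathfrak s_*$, the sum $\mathfrak q=\mathfrak s_*+\mathfrak w$ is semidirect. At b its values include those of $\mathfrak d+\mathfrak z_{f(b)}=\mathfrak z$, so it is transitive.

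An element of $\mathfrak q_b$ has zero 𝔡-component, as one sees by projecting to ℙ. It is therefore some û with $u(f(b))\in\mathfrak g_b$. This condition is preserved by $\mathfrak s_*$, which normalises $\mathfrak g_b$. ∎

## 5. Passing to a lattice

**Proposition 8.** *There is a finite regular cover $\hat B=G'/\Gamma$ of B, with G′ simply connected and Γ discrete, such that:*

1. *$\mathfrak g'=\mathfrak s_*\ltimes\mathfrak r'$ with 𝔯′ solvable, $\mathfrak s_*$ acts by the lifts of its fields on B, and θ(𝔯′) = 0;*
2. *every element of Ψ lifts to $\hat B$, and all lifts normalise 𝔤′;*
3. *if $\mathfrak s_*=0$, then Ad Γ and Ad G′ have the same Zariski closure.*

*Proof.* Write B = Q/J, where $Q=S_*\ltimes W$ is the simply connected group of 𝔮. Identify Aut Q with Aut 𝔮. By Lemma 1, the ideal [𝔮, 𝔴] normalises 𝔧 = Lie J. So does $\mathfrak s_*$, and hence so does [Q,Q].

Take 𝒬 and 𝒥 as in Lemma 3. Then 𝒥 preserves 𝔧. Both groups are normalised by Ψ, because ψ⁎J is conjugate to J.

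*An invariant torus.* Let ℛ be the Zariski closure of the connected group generated by $\operatorname{ad}\mathfrak w^{\mathfrak s_*}$. It is solvable, is normalised by Ψ, and fixes $\mathfrak s_*$ pointwise. Its identity component ℛ⁰ maps onto 𝒬/𝒥, since $\mathfrak q=\mathfrak w^{\mathfrak s_*}+[\mathfrak q,\mathfrak q]$.

Choose a maximal compact subgroup of ℛΨ⁎ containing Ψ⁎. Its intersection with ℛ⁰ is a Ψ-invariant maximal compact subgroup ℰ of ℛ⁰, and is a torus. By the structure theory of solvable real algebraic groups, ℛ⁰ is the product of ℰ and a group whose elements have positive real eigenvalues. So ℰ maps onto 𝒬/𝒥 by Lemma 3.

The group Ψ acts on π₁ℰ through a finite group. Maschke's theorem over ℚ gives a Ψ-invariant subtorus 𝒯 ⊂ ℰ for which 𝒯 → 𝒬/𝒥 is a finite covering. Since Q is simply connected, there is a unique continuous homomorphism τ: Q → 𝒯 with
$$\tau(g)^{-1}\operatorname{Ad}(g)\in\mathcal J. \tag{3}$$
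The group τ(J) is finite. Uniqueness gives τ(ψ⁎g) = ψ⁎τ(g)ψ⁎⁻¹. Also τ∘t = τ for t ∈ 𝒯, because 𝒬 acts trivially on 𝔮/[𝔮,𝔮].

*A new multiplication.* On the manifold Q define
$$x*g=\tau(g)(x)\,g.$$
Since τ∘t = τ, we have τ(x∗g) = τ(x)τ(g), and the product is associative. The inverse of g is τ(g)⁻¹(g⁻¹). Call the resulting Lie group $Q^\#$.

Put J₁ = J ∩ ker τ, a normal subgroup of finite index in J. We have x∗j = xj for j ∈ J₁, so
$$\hat B:=Q/J_1=Q^\#/J_1.$$
For x ∈ ker τ, conjugation by g in $Q^\#$ is given by
$$x\mapsto\tau(g)^{-1}(gxg^{-1}). \tag{4}$$
By (3) and (4), the identity component J⁰ is normal in $Q^\#$. Set $G'=Q^\#/J^0$ and Γ = J₁/J⁰.

*Proof of 1.* The torus 𝒯 fixes $S_*$ pointwise, so s∗g = sg for $s\in S_*$. For the same reason, the projection $Q\to S_*$ is still a homomorphism for ∗.

Its kernel (W, ∗) is solvable, because τ has abelian image and the product on W ∩ ker τ is unchanged. The new field of Y ∈ 𝔴 agrees at gJ₁ with the old field τ(g)Y ∈ 𝔴, so θ kills it. Finally 𝔧 ⊂ 𝔴, as one sees by evaluating θ at the base point.

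*Proof of 2.* Suppose ψ(eJ) = uJ. Then ψ⁎J = uJu⁻¹, and hence ψ⁎J₁ = uJ₁u⁻¹. The lifts of ψ are the maps gJ₁ ↦ ψ⁎(g)uJ₁, as u ranges over its coset. They normalise the new action, because
$$\psi_*(x*g)\,u=\big(\tau(u)^{-1}\psi_*(x)\big)*\big(\psi_*(g)\,u\big).$$

*Proof of 3.* Now Q and $Q^\#$ are solvable. Apply Lemma 3 to $(Q^\#,J_1)$, obtaining groups $\mathcal Q^\#\supset\mathcal J^\#$. We must show that they are equal.

Restrict them to the ideal 𝔦 = ker dτ. The kernel of restriction acts trivially both on 𝔦 and on the quotient by 𝔦. It is therefore unipotent, and lies in $\mathcal J^\#$.

By (4), the element g acts on 𝔦 as τ(g)⁻¹Ad(g). This operator lies in the identity component of 𝒥. By Lemma 3 and the finiteness of J/J₁, it lies in the Zariski closure of Ad J₁. On J₁ the old and new actions on 𝔦 agree. So the restrictions of $\mathcal Q^\#$ and $\mathcal J^\#$ have the same Zariski closure, and hence the same dimension.

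It follows that $\dim\mathcal Q^\#=\dim\mathcal J^\#$, so the torus $\mathcal Q^\#/\mathcal J^\#$ is trivial. Equality of the Zariski closures passes to the quotient G′. ∎

**Proof of Theorem B.** The group G′ is a semidirect product of copies of the universal cover of SL₂(ℝ) with a simply connected solvable group. It is therefore diffeomorphic to Euclidean space. Now apply Propositions 4 and 8. ∎

**Proposition 9.** *If $\mathfrak s_*=0$, then B is a solvmanifold and a contains a Φ-invariant symplectic form.*

*Proof.* The first assertion is Proposition 7. For the second we use Mostow's theorem ([M2]; [R, Cor. 7.29]):

> If Γ is a lattice in a simply connected solvable group G′, and Ad Γ and Ad G′ have the same Zariski closure, then the inclusion $\bigwedge(\mathfrak g')^*\subset\Omega^*(G'/\Gamma)$ induces an isomorphism on cohomology.

Here $\bigwedge(\mathfrak g')^*$ consists of the forms that are constant on the fields of 𝔤′. The compact group of all lifts of elements of Ψ preserves this complex and fixes the pullback of $a_B$. By averaging, that class has an invariant representative in $\bigwedge^2(\mathfrak g')^*$.

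The top power of this representative is nonzero and has constant coefficients, so it vanishes nowhere. The form descends to a Ψ-invariant symplectic form in $a_B$. Proposition 4 completes the proof. ∎

## 6. The exceptional case

Assume $\mathfrak s_*\ne0$. Fix a simple ideal $\mathfrak s_i\subset\mathfrak s_*$ and a nonzero element $X\in\mathfrak s_i^\sigma$. Let
$$\pi:G\to \mathrm{PSL}_2(\mathbb R),\qquad \pi':G'\to \mathrm{PSL}_2(\mathbb R)$$
be the projections to the adjoint group of 𝔰ᵢ. Put Λ = π(H). By Lemma 5, π induces a surjection ρ: π₁M = H/H⁰ → Λ.

The group $\Gamma=\pi_1\hat B$ has finite index in π₁B = π₁M, and
$$\rho|_\Gamma=\pi'|_\Gamma. \tag{5}$$
To see this, let κ be the Maurer–Cartan form on PSL₂(ℝ) with κ(Y) = Y for the fields of the left action. On the universal covers G/H⁰ and G′, both π and π′ pull κ back to θᵢ, by Proposition 8(1). A based map with this property is unique. So the two maps agree on the universal cover of B, which gives (5).

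We use the following standard facts. Let R′ and N′ be the radical and nilradical of G′.

* Since $S_*$ has no compact factors, Γ ∩ R′ and Γ ∩ N′ are cocompact lattices in R′ and N′. The images of Γ in $S_*$ and in its adjoint group are cocompact lattices [R, Cor. 8.28 and Cor. 5.17].
* A cocompact lattice in PSL₂(ℝ)ˡ has a finite-index subgroup that is a product of torsion-free irreducible lattices in subproducts ([R, Thm. 5.22] and Selberg's lemma).
* An irreducible cocompact lattice in PSL₂(ℝ)ᵏ with k ≥ 2 has b₁ = 0 [MS].

**Lemma 10.** *Let ω be a closed X-invariant 2-form on $\hat B$. Let χ: Γ → ℝ be the period homomorphism of $\alpha=\iota_X\omega$. If χ ≠ 0, then π′(Γ) is discrete and χ vanishes on Γ ∩ ker π′.*

*Proof.* Neither conclusion is affected by passing to a finite-index subgroup of Γ. So assume that the image $\bar\Gamma$ of Γ in the adjoint group of $S_*$ is a product of torsion-free irreducible lattices. Integrals are taken with respect to invariant probability measures.

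Let V be a divergence-free field on $\hat B$ commuting with 𝔰ᵢ. For Y₁, Y₂ ∈ 𝔰ᵢ, integrating dω(Y₁,Y₂,V) = 0 gives ∫ω([Y₁,Y₂],V) = 0. Since 𝔰ᵢ is perfect,
$$\int\alpha(V)=0. \tag{6}$$

*Step 1: χ vanishes on Γ ∩ R′.* Let I be N′ or R′, with Lie algebra 𝔦. Suppose that the restriction of χ to Γ ∩ I extends to a continuous homomorphism I → ℝ, with differential λ ∈ 𝔦\*. We show that λ = 0.

The extension is unique, so Γ fixes λ, and the orbit G′λ is compact. Bounded polynomials are constant, so unipotent one-parameter subgroups fix this orbit pointwise. Hence so does $S_*$. The group I also fixes it pointwise, since its points are characters of 𝔦.

For $Y\in\mathfrak i^{\mathfrak s_*}$ define
$$h(g\Gamma)=\lambda(\operatorname{Ad}(g)^{-1}Y).$$
This function is invariant under $S_*$ and I. So hY is divergence-free and commutes with 𝔰ᵢ.

Parametrise the I-orbit through gΓ by x ↦ gxΓ, with x ∈ I/(Γ ∩ I). On this orbit, α differs from the invariant closed form defined by λ by an exact form. The mean of α(Y) on the orbit is therefore −h(gΓ). By (6) and integration over the orbits,
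$$0=\int h\,\alpha(Y)=-\int h^2.$$
Thus λ kills $\mathfrak i^{\mathfrak s_*}$. Being $S_*$-invariant, it also kills $[\mathfrak s_*,\mathfrak i]$. Hence λ = 0.

For I = N′ the extension exists by Malcev's theorem, so χ vanishes on Γ ∩ N′. Its restriction to Γ ∩ R′ then factors through a lattice of the vector group R′/N′. So it extends to R′, and the same argument shows that it vanishes.

*Step 2: χ factors through $\bar\Gamma$.* By Step 1, χ factors through a cocompact lattice $\Gamma_S\subset S_*$. We show that every homomorphism from such a lattice to ℝ kills the elements that are central in $S_*$.

Represent the homomorphism by a closed 1-form β on $S_*/\Gamma_S$. The function
$$\beta([Y_1,Y_2])=Y_1\beta(Y_2)-Y_2\beta(Y_1)$$
has mean zero. Thus β(Y) has mean zero for every $Y\in\mathfrak s_*$.

An element $z\in\Gamma_S$ central in $S_*$ has the form exp Y. All orbits of Y close at time one and represent z⁻¹. Hence χ(z) = −∫β(Y) = 0.

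*Step 3: only the i-th factor contributes.* Irreducible factors of higher rank have b₁ = 0. So α is cohomologous to a sum of pullbacks Σβⱼ. Here j runs over the indices for which $\bar\Gamma$ has a Fuchsian direct factor Λⱼ, and βⱼ is a closed 1-form on PSL₂(ℝ)/Λⱼ.

Choose βⱼ harmonic for the metric making a basis E₁, E₂, E₃ of 𝔰ⱼ orthonormal. The field
$$V_j=\sum_k\beta_j(E_k)E_k$$
on $\hat B$ has divergence ΣₖEₖ(βⱼ(Eₖ)) = 0. For j ≠ i it commutes with 𝔰ᵢ, and (6) gives
$$0=\int\alpha(V_j)=\int|\beta_j|^2.$$
So if χ ≠ 0, then i is one of the Fuchsian indices and [α] = [βᵢ]. This gives both conclusions. ∎

**Proposition 11.** *If $\mathfrak s_*\neq0$, all the assertions of case (II) hold.*

*Proof.* The field X has no zeros, since θ(X) = X. We first show that it is Killing for some metric on M.

The deck group of $\hat B\to B$ normalises 𝔤′ and fixes X. Together with exp(ℝ ad X), it generates a compact subgroup of GL(𝔤′). The fields of 𝔤′ parallelise $\hat B$, so an invariant inner product on 𝔤′ gives an X-invariant metric that descends to B. Since X commutes with K, it is the field (0, X) on F × B. It is therefore Killing for a product metric.

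Let ω be any closed X-invariant 2-form on M with [ω]ⁿ ≠ 0. The harmonic representative of any c-symplectic class is such a form. By Lemma 2, $\alpha=\iota_X\omega$ is not exact. Since Γ has finite index in π₁M, Lemma 10 and (5) show that Λ is discrete and
$$0\ne[\alpha]\in\rho^*H^1(\Lambda;\mathbb R). \tag{7}$$
The group Λ is cocompact because M is compact. Its first Betti number is twice the genus of its quotient orbifold, so b₁(Λ) ≥ 2.

*(a)* The closure of the flow of X in the isometry group is a torus of affine maps. Suppose it preserves a symplectic form ω. Then α has no zeros.

Following Tischler [T], perturb α to a nowhere vanishing closed form with nonzero rational class in the subspace (7). A multiple of this form defines a fibration M → S¹. The resulting homomorphism π₁M → ℤ has finitely generated kernel and factors through Λ. So some nonzero homomorphism Λ → ℤ has finitely generated kernel.

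This is impossible. A finite-index subgroup of Λ is the group of a closed surface of genus at least two, and infinite cyclic covers of such a surface have infinitely generated H₁.

*(b)* Let ω be the harmonic representative of the given class, and let β be a harmonic 1-form on M. Then β is X-invariant, so β(X) is constant. On $\hat B$ this function has mean zero, because X ∈ [𝔰ᵢ, 𝔰ᵢ]. Hence β(X) = 0, and
$$0=\iota_X(\beta\wedge\omega^n)=-n\,\beta\wedge\alpha\wedge\omega^{n-1}.$$
By Poincaré duality, [α][ω]ⁿ⁻¹ = 0, whereas [α] ≠ 0.

*(c)* Suppose dim M = 4. The dimension of B is even and at least three, so M = B and 𝔤′ = 𝔰𝔩₂(ℝ) ⊕ ℝ. Then $\hat B$ is a flat principal circle bundle over $S_*/\Gamma_S$.

On a finite-index subgroup $\Gamma_1\subset\Gamma_S$, the holonomy lifts from S¹ to ℝ. So M is finitely covered by $(S_*/\Gamma_1)\times S^1$.

Friedl and Vidussi [FV] proved that a closed oriented 3-manifold Y fibres over S¹ whenever Y × S¹ is symplectic. By Step 2 of Lemma 10, every homomorphism Γ₁ → ℤ factors through a cocompact Fuchsian group. As in (a), a nonzero one cannot have finitely generated kernel. So $S_*/\Gamma_1$ does not fibre over S¹, and M is not symplectic. ∎

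**Proof of Theorem A.** By Propositions 9 and 11, $\mathfrak s_*=0$ if and only if π₁M is solvable. This condition is independent of a, Φ and all other choices. If it holds, Proposition 9 applies to every pair (a, Φ) and, with Proposition 4, gives (I). Otherwise Proposition 11 gives (II). ∎
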